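\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,bm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\title{\boldmath Poincar\'e multiplets with reflections in interacting theories: classification and realization of Wigner degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Space and time reflections can force a massive particle to have a degenerate partner. This Wigner degeneracy has been realized with free spin half fields, but there an internal symmetry already connects the partners. We determine which degeneracies are due to reflections alone, and show that all of them occur in interacting theories. In any local theory with a positive metric, a massive multiplet of any spin carries an index $\nu=0,1,2,3$. Reflections double the degeneracy required by internal symmetries and CPT exactly when $\nu>0$, and they never do more than double it. There are ten classes of multiplets, five of which are doubled. Conversely, for every compact Lie group containing reflections and fermion parity, every spin, and every allowed multiplet, we construct a local Hermitian theory whose $S$-matrix has precisely that symmetry, to all orders of perturbation theory. The theory is renormalizable for spin zero and one half. In particular, we give Yukawa theories of the eight-state spin half multiplet in which the degeneracy is exact and no internal symmetry connects the partners.}

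\begin{document}
\maketitle
\flushbottom

\section{Introduction}\label{sec:intro}

In ref.~\cite{source}, which develops~\cite{AHL}, Ahluwalia, de~Gracia, Hoff~da~Silva, Lee and Pimentel constructed a local spin half field with eight particle and anti-particle states. They identified these states with the two-fold degenerate representations that Wigner found by adjoining reflections to the Poincar\'e group~\cite{Wigner}; see also~\cite[Ch.~2, App.~C]{Weinberg}. The construction is a free theory. The interactions proposed for it are not Hermitian, and their $S$-matrix is left open. Lee, Leng and Zhou subsequently described the multiplet by a doublet of Dirac fields. They found an accidental $U(2)$ symmetry of the free theory, and examined Yukawa and gauge couplings~\cite{LLZ1,LLZ2}.

This accidental symmetry exposes a difficulty. If an internal symmetry connects the two partners, their degeneracy is of the ordinary kind, and the unusual action of a reflection may be no more than a choice of definition. Indeed, Lee and Wick argued that in local field theory Wigner's unusual cases either do not occur or can be reduced to the standard one~\cite{LeeWick}. Gillard and Martin have pointed out that a full study of these cases must take internal symmetries into account~\cite{GillardMartin}. Two questions follow. Which degeneracies can reflections impose after \emph{all} internal symmetries and anti-particles have been counted? Which of them occur in interacting theories?

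Particular cases are known. Mirror models pair particles that have different internal quantum numbers~\cite{FLV}. Ivanov and Silva found a three-Higgs-doublet model in which a CP symmetry of order four keeps pairs of neutral scalars degenerate~\cite{IvanovSilva}. This is the closest precedent for our models, and its Yukawa couplings were studied in~\cite{Aranda}. Finite flavour groups whose CP transformations cannot square to one were studied in~\cite{Chen}. It is also known that the sign of $\bP^2$ on fermions decides whether a Majorana particle can exist~\cite{Weinberg,Pin}. Finally, Doplicher and Piacitelli realized every compact metrizable group as a group of global gauge transformations, using free fields and without reflections~\cite{DP}.

Here we answer both questions for massive particles of every spin. We attach to each multiplet an index $\nu\in\{0,1,2,3\}$, which does not depend on how the reflections are defined. The multiplet has a degeneracy due to reflections alone exactly when $\nu>0$, and that degeneracy is always two-fold. Our main result is the converse. Every group and every multiplet admitted by this classification occurs in an interacting Hermitian theory whose $S$-matrix has no further symmetry.

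The algebra behind the classification is the tenfold way of Dyson and Wall~\cite{Dyson,Wall,GeikoMoore}, and we claim no novelty for the list of ten algebras. What we add is its use as a complete criterion for Wigner degeneracy in local theories, and the realization of every case. The classification is an exact consequence of the Wightman axioms. The interacting theories are constructed to all orders of renormalized perturbation theory.

The plan is as follows. Section~\ref{sec:background} states the assumptions and revisits the mass dimension one field. Section~\ref{sec:discrete} derives the most general discrete symmetries, and sec.~\ref{sec:wigner} classifies the multiplets. Section~\ref{sec:interacting} constructs the interacting theories. The scattering amplitudes and the invariant tensor needed there are obtained in apps.~\ref{app:amp} and~\ref{app:tensor}.

\section{Foundational background}\label{sec:background}

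We consider a four-dimensional Wightman theory, with a positive Hilbert space metric and finite-component fields of normal statistics. The list of fields is closed under taking adjoints and derivatives, and may contain composite fields. We write $\bZ$ for fermion parity, which is the rotation by $2\pi$.

A \emph{symmetry} is an operator that fixes the vacuum and takes each field at $x$ to a finite linear combination of fields at one of the points
\begin{equation}
x,\qquad Px=(t,-\bm{x}),\qquad -Px,\qquad -x,
\end{equation}
with the corresponding action on the Poincar\'e generators. It is unitary in the first two cases and anti-unitary in the last two. Symmetries of the first kind are \emph{internal}, and $G$ denotes the group of all of them. Symmetries of the second and third kinds are called parities and time-reversals. We assume that at least one parity or time-reversal exists. An operation usually called CP is a parity in this sense.

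\subsection{The role of CPT}

The CPT theorem~\cite[Ch.~4]{SW} provides an anti-unitary operator $\Theta$ that fixes the vacuum and acts on every field in the $(A,B)$ representation of the Lorentz group as
\begin{equation}
\Theta\,\phi(x)\,\Theta^{-1}=(-1)^{2A}\,i^{f}\,\phi^{\dag}(-x),\qquad \Theta^{2}=\bZ. \label{eq:cpt}
\end{equation}
Here $f=0$ for bosonic fields and $f=1$ for fermionic fields. This operator involves no mixing of species. It need not equal the product of arbitrarily chosen operators $\mathbf{C}$, $\bP$ and $\bT$, from which it can differ by an internal symmetry.

Let $|p,\sigma,n\rangle$ be the one-particle states of mass $m>0$ and spin $j$. The index $n$ runs over a finite set that includes both particles and anti-particles. Since $\Theta$ preserves momentum and reverses angular momentum,
\begin{equation}
\Theta|p,\sigma,n\rangle=(-1)^{j-\sigma}\sum_{n'}\theta_{n'n}|p,-\sigma,n'\rangle
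\end{equation}
with $\theta$ unitary. Applying this twice gives $\Theta^2=(-1)^{2j}\theta\theta^{*}$, so~(\ref{eq:cpt}) requires $\theta\theta^{*}=\I$. An anti-unitary involution has an orthonormal basis of fixed vectors. We therefore choose the states so that
\begin{equation}
\Theta|p,\sigma,n\rangle=(-1)^{j-\sigma}|p,-\sigma,n\rangle. \label{eq:real}
\end{equation}
For free fields this amounts to writing a complex scalar as two real scalars, or a Dirac field as two Majorana fields.

\subsection{The free field of mass dimension one}\label{sec:elko}

Consider the fermionic field $\lambda$ of ref.~\cite{source}. Its four particle spinors at rest, divided by $\sqrt m$, form an orthonormal basis of $\C^4$. So do the Dirac spinors $u(\bm 0,\sigma)$ and $\gamma^5u(\bm 0,\sigma)$, divided by $\sqrt{2m}$. The same holds for the anti-particle spinors, and $\gamma^5$ commutes with boosts. A constant unitary change of the creation operators therefore gives
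\begin{equation}
\lambda=\frac{1}{\sqrt{2m}}\left(\psi_{+}+\gamma^{5}\psi_{-}\right), \label{eq:lambda}
\end{equation}
where $\psi_\pm$ are Dirac fields of mass $m$. This is the superposition form of~\cite{LLZ2}.

The free Hamiltonian is thus that of four Majorana fields of equal mass. It has the internal symmetry $O(4)$, which acts irreducibly on $n$. The eight states would remain degenerate under any perturbation that preserved this group, whether or not it preserved a reflection. For the degeneracy to be due to reflections, an interaction must remove enough of $O(4)$ while keeping a reflection.

\section{Discrete symmetries}\label{sec:discrete}

We now show that, in the basis~(\ref{eq:real}), all symmetries are described by one real representation of one group.

\subsection{Charge-conjugation and other internal symmetries}

Charge-conjugation, when it is conserved, is an element of $G$ and needs no separate treatment. Any $g\in G$ acts as $g\phi(x)g^{-1}=\sum_i c_i\phi_i(x)$, where the $\phi_i$ have the same Lorentz type as $\phi$. By~(\ref{eq:cpt}), both $\Theta g$ and $g\Theta$ take $\phi(x)$ to
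\begin{equation}
(-1)^{2A}\,i^f\sum_i c_i^{*}\phi_i^{\dag}(-x).
\end{equation}
Both operators fix the vacuum, which is cyclic. Hence
\begin{equation}
\Theta g=g\Theta. \label{eq:gtheta}
\end{equation}

\subsection{Parity}

A parity $\bP$ takes a field of type $(A,B)$ to fields of type $(B,A)$. The same calculation now produces the sign $(-1)^{2B}$ in one order and $(-1)^{2A}$ in the other, so
\begin{equation}
\Theta\bP=\bZ\bP\Theta. \label{eq:ptheta}
\end{equation}
Let $\bZ^{1/2}$ equal $1$ on bosonic states and $i$ on fermionic states. It commutes with all unitary symmetries, and $\Theta\bZ^{1/2}=\bZ\bZ^{1/2}\Theta$. Therefore every element of the group
\begin{equation}
K=G\cup\{\bZ^{1/2}\bP:\ \bP\text{ a parity}\} \label{eq:K}
\end{equation}
commutes with $\Theta$. We call the elements of $G$ even and the others odd, and set $\pi(k)=+1$ and $-1$ respectively. The parity belonging to an odd $k$ is $\bP_k=\bZ^{-1/2}k$. On the states,
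\begin{equation}
k|p,\sigma,n\rangle=\sum_{n'}D_{n'n}(k)|p_k,\sigma,n'\rangle,
\end{equation}
where $p_k=p$ for even $k$ and $p_k=Pp$ for odd $k$. The matrices $D(k)$ form a unitary representation of $K$. Since $k$ commutes with $\Theta$, eq.~(\ref{eq:real}) makes them real. Also $D(\bZ)=(-1)^{2j}\I$.

\subsection{Time-reversal}

Multiplication by $\Theta$ exchanges parities and time-reversals. Thus both exist, $G$ has index two in $K$, and the most general time-reversal is
\begin{equation}
\bT_k=\bP_k\Theta,\qquad k\text{ odd}.
\end{equation}
The remaining symmetries are the products $g\Theta$.

A space of one-particle states is invariant under the Poincar\'e group and all symmetries exactly when it comes from a real subspace of the index $n$ that is invariant under $K$. By a \emph{multiplet} we therefore mean a real irreducible representation $V$ of $K$ with $D(\bZ)=(-1)^{2j}\I$. It contains $(2j+1)\dim V$ states of each momentum.

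\subsection{Algebraic structures}\label{sec:signs}

From~(\ref{eq:cpt}), (\ref{eq:gtheta}) and~(\ref{eq:ptheta}) we obtain, for odd $k$ and $k'$,
\begin{equation}
\bT_k^2=\bP_k^2=\bZ k^2,\qquad (\bP_{k'}\bT_k)^2=\bZ(k'k)^2. \label{eq:squares}
\end{equation}
Wigner's four cases are labelled by the signs in $\bT^2=\eta_T(-1)^{2j}$ and $(\bP\bT)^2=\eta_I(-1)^{2j}$. The standard case is $\eta_T=\eta_I=1$. Whenever these signs are defined, eq.~(\ref{eq:squares}) gives
\begin{equation}
\eta_T\I=D(k)^2,\qquad \eta_I\I=D(k'k)^2.
\end{equation}
The choice $k'=k^{-1}$ always gives $\eta_I=1$, in agreement with~\cite{LeeWick}. On the other hand, we can arrange $\eta_T=1$ if and only if some odd element has $D(k)^2=\I$. In sec.~\ref{sec:doublets} we shall meet theories with no such element.

These signs change when $\bP$ and $\bT$ are multiplied by internal symmetries. We need a criterion that does not.

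\section{Irreducibility and Wigner degeneracy}\label{sec:wigner}

Internal symmetries and CPT account for the degeneracy within a real irreducible representation of $G$. This includes the degeneracy of particles with their anti-particles. Accordingly, we say that a multiplet has \emph{irremovable Wigner degeneracy} if it is reducible under $G$.

\subsection{Irreducibility}

Let $\cA$ be the algebra of real matrices on $V$ that commute with $D(G)$. Conjugation by $D(k)$ for odd $k$ is an involution of $\cA$ that does not depend on $k$. So $\cA=\cA_+\oplus\cA_-$, where
\begin{equation}
D(k)X=\pm XD(k),\qquad X\in\cA_\pm,\quad k\text{ odd}.
\end{equation}
Both subspaces are closed under transposition. The kernel of an element of $\cA_\pm$ is invariant under $K$, so every non-zero element of $\cA_\pm$ is invertible. It follows that $\cA_+$ is $\R$, $\C$ or the quaternions $\HH$, and that $\cA_-$ is either zero or of the same dimension as $\cA_+$. A symmetric element of $\cA_+$ is a multiple of $\I$, since its eigenspaces are invariant under $K$.

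We define the index
\begin{equation}
\nu=\dim\{X\in\cA_-:\ X^{T}=X\}.
\end{equation}
It counts the mass terms that respect $G$ and CPT but are odd under the reflections. Equivalently, it is the multiplicity of $\pi$ in the symmetric square of $V$. For compact $K$, with $\chi=\mathrm{tr}\,D$ and normalized Haar measure, this gives
\begin{equation}
\nu=\frac12\int_K dk\,\pi(k)\left[\chi(k)^2+\chi(k^2)\right]. \label{eq:char}
\end{equation}

\emph{The index is at most three. If $\nu=0$, the multiplet is irreducible under $G$. If $\nu>0$, it is the sum of exactly two irreducible representations of $G$, which the reflections exchange.}

To prove this, take symmetric $X,Y\in\cA_-$. Then $XY+YX$ is a symmetric element of $\cA_+$, and hence a multiple of $\I$. This multiple defines a positive inner product, so there is a basis $\Gamma_1,\dots,\Gamma_\nu$ with
\begin{equation}
\Gamma_a\Gamma_b+\Gamma_b\Gamma_a=2\delta_{ab}\I. \label{eq:cliff}
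\end{equation}
If $\nu\geq4$, the product $\Gamma_1\Gamma_2\Gamma_3\Gamma_4$ is a symmetric element of $\cA_+$, and so is a non-zero multiple of $\I$. But it anti-commutes with $\Gamma_1$, which is a contradiction.

If $\nu=0$, every symmetric element of $\cA$ is a multiple of $\I$. There is then no non-trivial orthogonal projector commuting with $G$, and $V$ is irreducible under $G$.

If $\nu>0$, write $V=W_+\oplus W_-$ for the eigenspaces of $\Gamma_1$. They are invariant under $G$, and an odd $k$ exchanges them. If $W\subset W_\pm$ is a non-zero $G$-invariant subspace, then $W\oplus D(k)W$ is invariant under $K$ and must equal $V$. Hence $W=W_\pm$, which completes the proof.

\subsection{Wigner degeneracy}

Suppose first that $\nu=0$. Then $\cA$ is itself a division algebra, whose dimension is that of $\cA_+$ or twice that. This leaves five possibilities for the pair $(\cA,\cA_+)$.

Suppose next that $\nu>0$, and let $\mathbb{D}=\R,\C,\HH$ be the algebra of matrices on $W_+$ commuting with $G$. The symmetric elements of $\cA$ form a space of dimension $1+\nu$.

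If $W_+$ and $W_-$ are inequivalent, then $\cA=\mathbb{D}\oplus\mathbb{D}$. Its symmetric elements form a two-dimensional space, so $\nu=1$. The partners have different internal quantum numbers, as in a mirror model.

If $W_+$ and $W_-$ are equivalent, then $\cA$ is the algebra $M_2(\mathbb{D})$ of $2\times2$ matrices. Its symmetric elements are the Hermitian matrices, so $\nu=1+\dim\mathbb{D}$. Thus $\nu=2$ for $\mathbb{D}=\R$ and $\nu=3$ for $\mathbb{D}=\C$. The partners have identical internal quantum numbers. The case $\mathbb{D}=\HH$ would give $\nu=5$ and is excluded. In particular, reflections can never double a pseudo-real representation, such as a doublet of $G=SU(2)$, into two identical copies.

The resulting ten classes are listed in table~\ref{tab:ten}. In the five with $\nu>0$, the degeneracy depends on the reflections in a direct sense. The mass perturbation $\sum_ax_a\Gamma_a$ preserves $G$ and CPT, and by~(\ref{eq:cliff}) it splits the partners by $2|x|$.

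\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c|c|c}
$\nu$ & $\cA$ & $\cA_+$ & $G$ & $K$ & $\dim V$\\ \hline
0 & $\R$ & $\R$ & $\Z_2$ & $G\times\Z_2$ & 1\\
0 & $\C$ & $\C$ & $\Z_4$ & $G\times\Z_2$ & 2\\
0 & $\HH$ & $\HH$ & $Q_8$ & $G\times\Z_2$ & 4\\
0 & $\C$ & $\R$ & $\Z_4$ & dihedral, order 8 & 2\\
0 & $\HH$ & $\C$ & $Q_8$ & Pauli group, order 16 & 4\\ \hline
1 & $\R\oplus\R$ & $\R$ & $\Z_2\times\Z_2$ & $G\rtimes\Z_2$ & 2\\
1 & $\C\oplus\C$ & $\C$ & $\Z_4\times\Z_4$ & $G\rtimes\Z_2$ & 4\\
1 & $\HH\oplus\HH$ & $\HH$ & $Q_8\times Q_8$ & $G\rtimes\Z_2$ & 8\\ \hline
2 & $M_2(\R)$ & $\C$ & $\Z_2$ & $\Z_4$ & 2\\
3 & $M_2(\C)$ & $\HH$ & $\Z_4$ & $Q_8$ & 4
\end{tabular}
\caption{The ten classes, with one example of each. The groups $\Z_2$, $\Z_4$ and the quaternion group $Q_8$ act by multiplication on $\R$, $\C$ and $\HH$, and the Pauli group acts on $\C^2$. In the rows with $\nu=1$ the extra $\Z_2$ exchanges the two factors. For half-integer spin, $\bZ$ is the element of $G$ acting as $-\I$. For integer spin, both groups are multiplied by a further $\Z_2$ generated by $\bZ$.}
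\label{tab:ten}
\end{table}

\section{Hermitian interacting quantum field theory}\label{sec:interacting}

Imposing $K$ on a Lagrangian does not suffice to realize a class. As sec.~\ref{sec:elko} shows, the theory may have additional symmetries that connect the partners. We shall prove that these can always be avoided.

\begin{quote}
\emph{Let $K$ be a compact Lie group, $G$ a closed subgroup of index two, and $z\in G$ a central element of $K$ of order two. Let $j$ be any spin, and $V$ any real irreducible representation of $K$ on which $z=(-1)^{2j}$. There is a local, Hermitian, interacting theory of finitely many massive fields with the following properties to all orders of perturbation theory. The symmetries of its $S$-matrix are exactly those generated by $K$ and CPT, with $z=\bZ$. One of its mass levels consists of stable particles of spin $j$ in the representation $V$. The theory is renormalizable for $j=0,\frac12$, and is an effective field theory for $j\geq1$.}
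\end{quote}

We first explain how the $S$-matrix is defined and how its symmetries are to be found.

All fields will be real bosonic fields or Majorana fields, each in a real orthogonal representation of $K$. An even element acts by its matrix $D(k)$. An odd element acts by
\begin{equation}
\bP_k^{-1}\phi(x)\bP_k=D(k)\phi(Px),\qquad
\bP_k^{-1}\Psi(x)\bP_k=i\gamma^0D(k)\Psi(Px), \label{eq:action}
\end{equation}
with vector indices reflected as usual. The factor $i\gamma^0$ preserves the Majorana condition and squares to $-1$. The operators $\bZ^{1/2}\bP_k$ therefore obey the multiplication law of $K$, as in~(\ref{eq:K}).

Different fields are given different masses in an interval $[m,2m)$, and all components of one field have the same mass. Every particle is then stable. The interaction is normal ordered and is expanded in one coupling $\epsilon$. Subtraction at zero momentum~\cite{Zimmermann} is carried out in four dimensions, and commutes with the linear transformations~(\ref{eq:action}). We add finite counterterms to cancel tadpoles and mixing, and to keep the masses and residues at their free values. These conditions are invariant under $K$, and so are the counterterms. They are Hermitian because all masses lie below the two-particle threshold. For such a massive theory the $S$-matrix exists as a unitary, Poincar\'e invariant formal power series~\cite{EG1,EG2}. It is invariant under $K$ and CPT.

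By a symmetry of the $S$-matrix we mean an operator on the asymptotic Fock space that acts on each particle separately and acts on the Poincar\'e generators in one of the four ways of sec.~\ref{sec:background}. It takes $S$ to $S$ if it is unitary, and to $S^\dag$ if it is anti-unitary. We do not assume that it acts locally on the fields. Multiplying it by $\Theta$ and by some $\bP_k$, as necessary, we obtain an internal symmetry. So it suffices to show that every internal symmetry lies in $G$.

An internal symmetry is given by one unitary matrix $R_X$ for each field $X$, because the masses are distinct. These matrices must preserve the leading term of every amplitude. We shall choose the interaction so that a few leading terms determine them all.

\subsection{Spin half doublets}\label{sec:doublets}

Let $\Psi$ be a Majorana field of mass $M$ in a representation $\cF$ of $K$. Suppose that $\Gamma_1,\dots,\Gamma_q$ are real symmetric matrices on $\cF$ with
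\begin{equation}
D(k)\Gamma_a=\pi(k)\Gamma_aD(k). \label{eq:Gamma}
\end{equation}
The reflections forbid the mass term $\overline\Psi\Gamma_a\Psi$. They allow $\overline\Psi i\gamma^5\Gamma_a\Psi$, because the sign in~(\ref{eq:Gamma}) is cancelled by that of the pseudoscalar bilinear. We use this second operator to break the unwanted internal symmetries.

Introduce real scalars $h,h_1,\dots,h_q$ in the trivial representation of $K$, and take
\begin{equation}
\mathscr{L}_1=-\epsilon\left[\frac12h\overline\Psi\Psi+\frac12\sum_ah_a\overline\Psi i\gamma^5\Gamma_a\Psi+h^3\sum_ah_a+\Lambda|\varphi|^4\right]-\epsilon^2mh^3. \label{eq:L1}
\end{equation}
Here $|\varphi|^2$ is the sum of the squares of all scalar fields in the theory. This interaction is Hermitian, renormalizable and invariant under $K$. We take $\Lambda$ so large that the quartic terms add up to at least $\epsilon|\varphi|^4$. For $0<\epsilon\leq1$ the origin is then the unique absolute minimum of the classical potential.

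The leading amplitudes are computed in app.~\ref{app:amp}. Each is a tensor in the species indices times a function of momenta and spins that does not vanish identically. Their invariance gives, in turn,
\begin{subequations}\label{eq:cond1}
\begin{alignat}{2}
hh&\to hhh: &\qquad& R_h^2=R_h^3,\ \text{ so }R_h=1,\\
hh&\to hh_a: && R_{h_a}=1,\\
hh&\to\Psi\Psi: && R_\Psi R_\Psi^T=\I,\\
hh_a&\to\Psi\Psi: && R_\Psi\Gamma_aR_\Psi^T=\Gamma_a.
\end{alignat}
\end{subequations}
A unitary matrix that is also orthogonal is real. Thus the internal symmetries of~(\ref{eq:L1}) are exactly the real orthogonal matrices that commute with every $\Gamma_a$. The odd elements are the real orthogonal matrices that anti-commute with every $\Gamma_a$. Three choices are of particular interest.

\paragraph{No internal symmetry.} Take $\cF=\R^2$, $\Gamma_1=\sigma_x$ and $\Gamma_2=\sigma_z$. Then $G=\{\pm\I\}$ and the odd elements are $\pm i\sigma_y$. So $K=\Z_4$ and $\nu=2$. The only non-trivial internal symmetry is fermion parity, yet the two Majorana particles are exactly degenerate. By~(\ref{eq:squares}), both possible time-reversals have $\bT^2=+1$ on these spin half states.

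\paragraph{Eight states with $\mathbf{C}$, $\bP$ and $\bT$.} Take $\cF=\R^2\otimes\R^2$, where the second factor distinguishes the real and imaginary parts of the Dirac doublet $\psi=(\psi_+,\psi_-)$. The Yukawa terms
\begin{equation}
-\epsilon\left[h\overline\psi\psi+h_1\overline\psi i\gamma^5\sigma_x\psi+h_2\overline\psi i\gamma^5\sigma_z\psi\right] \label{eq:doublet}
\end{equation}
correspond to $\Gamma_1=\sigma_x\otimes\I$ and $\Gamma_2=\sigma_z\otimes\I$. Then $G=\I\otimes O(2)$, which consists of a conserved charge and charge-conjugation. The odd elements are $i\sigma_y\otimes O(2)$. We find $\cA=M_2(\R)$ and $\cA_+=\C$, so the eight states are irreducible under $K$ and $\nu=2$.

This is the particle content of ref.~\cite{source}, and $\lambda$ can still be defined by~(\ref{eq:lambda}). The theory now interacts, it is unitary, and it conserves $\mathbf{C}$, $\bP$ and $\bT$ separately. No internal symmetry connects $\psi_+$ with $\psi_-$.

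\paragraph{Eight states with $\bT^2=+1$.} Add the term $-\epsilon h_3\overline\psi i\gamma^5\sigma_y\psi$ to~(\ref{eq:doublet}), so that $\Gamma_3=-\sigma_y\otimes\sigma_y$. Then $G=\I\otimes SO(2)$. The odd elements are $i\sigma_y\otimes O$ with $O\in O(2)$ and $\det O=-1$. Now $\cA=M_2(\C)$, $\cA_+=\HH$ and $\nu=3$. Every odd element squares to $-\I$, so every time-reversal has $\eta_T=-1$.

\medskip
In the first and third theories, no redefinition by a symmetry of the interaction brings the multiplet to Wigner's standard case. The reduction discussed in sec.~\ref{sec:signs} is thus always available for $\eta_I$, but not for $\eta_T$.

\subsection{Arbitrary group and spin}\label{sec:general}

We now prove the general statement. A compact Lie group has a faithful real orthogonal representation~\cite[Ch.~III]{BtD}. Decompose one as $E_+\oplus E_-$ according to the sign of $z$. Then $E_-\neq0$, and
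\begin{equation}
\cF_0=E_-\oplus(E_+\otimes E_-)
\end{equation}
is a faithful representation with $z=-\I$. If $j$ is a half-integer, we add $V$ to $\cF_0$ as a further summand. We set
\begin{equation}
\cF=\cF_0\oplus(\cF_0\otimes\pi),\qquad \Gamma_1=\begin{pmatrix}0&\I\\ \I&0\end{pmatrix},\qquad q=1.
\end{equation}
Equation~(\ref{eq:Gamma}) holds, and we may regard $K$ as a closed subgroup of $O(\cF)$.

Let $\cB$ be the space of real symmetric matrices on $\cF$, on which $R\in O(\cF)$ acts by $X\mapsto RXR^T$. In app.~\ref{app:tensor} we show that, for all large $r$, there is a tensor $w\in\cB^{\otimes r}$ whose stabilizer in $O(\cF)$ is exactly $K$. A coupling of degree $r$ would not be renormalizable. We replace it by a chain of quartic couplings between the scalar fields
\begin{equation}
\phi_0\in\cB,\qquad \phi_s\in\cB^{\otimes s},\quad s=1,\dots,r.
\end{equation}
These fields are included in $|\varphi|^2$, and we add to~(\ref{eq:L1}) the $K$-invariant interaction
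\begin{equation}
\mathscr{L}_2=-\epsilon\left[\frac12\overline\Psi(\phi_0+\phi_1)\Psi+h\sum_{s=1}^{r-1}\langle\phi_{s+1},\phi_s\otimes\phi_0\rangle+h^3\langle w,\phi_r\rangle\right]. \label{eq:L2}
\end{equation}

The conditions~(\ref{eq:cond1}) are unchanged. Write $R=R_\Psi$, and let $R_\cB$ be its action on $\cB$. The new amplitudes give
\begin{subequations}\label{eq:cond2}
\begin{alignat}{2}
h\phi_0,\ h\phi_1&\to\Psi\Psi: &\qquad& R_{\phi_0}=R_{\phi_1}=R_\cB,\\
h\phi_{s+1}&\to\phi_s\phi_0: && R_{\phi_{s+1}}=R_{\phi_s}\otimes R_{\phi_0},\\
hh&\to h\phi_r: && R_{\phi_r}w=w.
\end{alignat}
\end{subequations}
The first two conditions imply $R_{\phi_s}=R_\cB^{\otimes s}$ for $s\geq1$. The third then says that $R$ stabilizes $w$, so $R=D(k)$ for some $k\in K$. By~(\ref{eq:cond1}), $R$ commutes with $\Gamma_1$, so~(\ref{eq:Gamma}) forces $k\in G$. The symmetry therefore acts as an element of $G$ on all the particles introduced so far.

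It remains to add the prescribed multiplet. For $j=l$ an integer, let $\Phi^{\mu_1\cdots\mu_l}$ be the real symmetric tensor field of spin $j$. For $j=l+\frac12$, let it be the Majorana tensor-spinor of spin $j$. We place $\Phi$ in $V$ or in $V\otimes\pi$, whichever makes its one-particle states carry $V$.

For half-integer $j$, both representations occur in $\cF$ by construction. For integer $j$, they are representations of $K/\{1,z\}$, which acts faithfully on $\cB$. They therefore occur in some tensor power of $\cB$~\cite[Ch.~III]{BtD}. They also occur in all higher powers, since $\cB$ contains the invariant $\I$. So we may take $r$ large enough that they occur in $\cB^{\otimes r}$.

Using these embeddings to contract indices, we add
\begin{equation}
\mathscr{L}_3=-\epsilon^2\times
\begin{cases}
m^{-l}\,h^2\,\langle\Phi^{\mu_1\cdots\mu_l},\partial_{\mu_1}\cdots\partial_{\mu_l}\phi_r\rangle, & j=l\geq0,\\[2pt]
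h\,\langle\overline\Phi,\Psi\rangle, & j=\frac12,\\[2pt]
m^{-l-1}\,h^2\,\langle\overline\Phi{}^{\mu_1\cdots\mu_l},\partial_{\mu_1}\cdots\partial_{\mu_l}\Psi\rangle, & j=l+\frac12\geq\frac32.
\end{cases} \label{eq:L3}
\end{equation}
For $j=0$ we also include $\Phi$ in $|\varphi|^2$. The coupling~(\ref{eq:L3}) is Hermitian and invariant under $K$. It has dimension four for $j=0,\frac12$. For $j\geq1$, counterterms of higher dimension are needed, finitely many at each order.

Let $X$ stand for $\phi_r$ or $\Psi$ according to the spin. The leading amplitude for $hh\to\Phi X$ is proportional to the embedding $\iota$ used in~(\ref{eq:L3}). Its invariance reads
\begin{equation}
R_X\,\iota\,R_\Phi^T=\iota.
\end{equation}
We already know that $R_X=D_X(k)$ with $k\in G$. Since $D_X(k)\iota=\iota D_V(k)$ and $\iota$ is injective, we obtain $R_\Phi=D_V(k)$. The internal symmetry group is therefore exactly $G$, as was to be shown.

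Nothing is gained by allowing the matrices $R_X$ to be power series in $\epsilon$. By the argument above, their constant terms form an element of $G$, which we can divide out. The first remaining coefficient then annihilates the same leading amplitudes. It therefore lies in the Lie algebra of $G$, and its exponential can be divided out as well. By induction, the symmetry is an element of $G$ with $\epsilon$-dependent parameters.

Applied to the examples of table~\ref{tab:ten}, the construction realizes all ten classes for every spin. The equality of masses within each auxiliary field is a convenient choice of parameters. The degeneracy of $V$ requires no such choice, because $V$ is irreducible and admits only one invariant mass.

\section{Conclusions}\label{sec:concl}

In a local theory with a positive metric, reflections either add no degeneracy to a massive multiplet or double it. The index~(\ref{eq:char}) decides which, and the ten classes of table~\ref{tab:ten} exhaust the possibilities. Every one of them, with any compact Lie group, occurs in a Hermitian interacting theory that conserves CPT and has no accidental symmetry. Two-fold Wigner degeneracy for eight spin half states is one case, and the Yukawa couplings~(\ref{eq:doublet}) make it irremovable.

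The classification has a consequence for dark matter. If $G$ acts trivially on a multiplet, then $V$ is an irreducible representation of $\Z_2$ and has dimension one. A bosonic multiplet with $\nu>0$ therefore carries a non-trivial internal quantum number, and cannot decay into particles neutral under $G$. There is no corresponding statement for fermions beyond conservation of fermion parity, as the first theory of sec.~\ref{sec:doublets} shows. Exact degeneracy also requires an unbroken reflection of the whole theory. A coupling to the CP-violating Standard Model allows the $\nu$ splitting terms of sec.~\ref{sec:wigner}.

Several questions remain. We have not treated massless particles, nor established the existence of the interacting theories beyond perturbation theory. For $j\geq1$ we have obtained effective theories only. Our couplings are Hermitian in the ordinary sense, and we make no claim about the pseudo Hermitian interactions or the spin half bosons of ref.~\cite{source}.

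\appendix

\section{The leading amplitudes}\label{app:amp}

We verify that the amplitudes used in~(\ref{eq:cond1}), (\ref{eq:cond2}) and below~(\ref{eq:L3}) have the stated tensors and do not vanish. A diagram without an external $\Phi$ contains the vertex~(\ref{eq:L3}) an even number of times. That vertex first affects such diagrams at order $\epsilon^4$, which is beyond the orders we need. Overall non-zero constants are omitted throughout.

\subsubsection*{Scalar amplitudes}

The processes $hh\to hh_a$, $hh\to h\phi_r$ and $h\phi_{s+1}\to\phi_s\phi_0$ start at order $\epsilon$, where each is given by one contact vertex. The term $|\varphi|^4$ does not contribute, because it contains every species an even number of times. The tensors are $1$, $w$ and the identity map $\cB^{\otimes(s+1)}\to\cB^{\otimes s}\otimes\cB$ respectively.

A diagram for $hh\to hhh$ needs either the cubic scalar vertex or a fermion loop with an odd number of Yukawa vertices. The loop with one vertex is absent by normal ordering. The loop with three vertices, or its counterterm, is of order $\epsilon^3$ and needs a further vertex to reach five external lines. The leading term is therefore the tree diagram with one $h^3$ and one $h^4$ vertex. With all momenta incoming, it is
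\begin{equation}
\epsilon^3m\Lambda\sum_{i<i'}\frac{1}{(q_i+q_{i'})^2-m_h^2}.
\end{equation}
At threshold, $(q_i+q_{i'})^2$ equals $9m_h^2$ for the initial pair, $4m_h^2$ for the three final pairs, and $-m_h^2$ for the six mixed pairs. The sum is then $(\frac18+1-3)/m_h^2\neq0$. By continuity, it is non-zero just above threshold.

\subsubsection*{Production of two Majorana particles}

Let a scalar $X$ couple to $\frac12\overline\Psi Y\kappa\Psi$, where $Y$ is a symmetric matrix and $\kappa=1$ or $i\gamma^5$. The process $h(q)X(q')\to\Psi_n(p)\Psi_{n'}(p')$ starts at order $\epsilon^2$, with the two diagrams of fermion exchange. Scalar exchange needs a cubic scalar vertex and is of higher order. After using the Dirac equation, the amplitude is
\begin{equation}
\epsilon^2\,Y_{nn'}\,\bar u(p)\left[\frac{(2M-\gamma\cdot q)\kappa}{m_h^2-2p\cdot q}+\frac{\kappa(2M+\gamma\cdot q)}{m_h^2-2p'\cdot q}\right]v(p'). \label{eq:pair}
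\end{equation}
The denominators do not vanish, because $m_h<2M$. They are equal for scattering at right angles in the centre-of-mass frame. For $\kappa=1$ the numerators then add up to $4M\bar uv$, which is non-zero for suitable spins above threshold.

For $\kappa=i\gamma^5$ they add up to $4M\bar u\kappa v-2\bar u(\gamma\cdot q)\kappa v$. Average this over two opposite directions of $\bm q$, both perpendicular to $\bm p$. This replaces $q$ by $(q^0/\sqrt s)(p+p')$, where $\sqrt s$ is the total energy. Since $\bar u\,\gamma\cdot(p+p')\gamma^5v=2M\bar u\gamma^5v$, the average is
\begin{equation}
4M\left(1-\frac{q^0}{\sqrt s}\right)\bar u\kappa v,
\end{equation}
which is again non-zero for suitable spins. So~(\ref{eq:pair}) is $Y$ times a non-zero function in both cases. Here $Y=\I$ for $X=h$ and $Y=\Gamma_a$ for $X=h_a$. For $X=\phi_0$ or $\phi_1$, $Y$ is the element of $\cB$ that labels the incoming state.

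\subsubsection*{Production of the prescribed multiplet}

Let $p$ be the momentum of $\Phi$ and $M_\Phi$ its mass, and let $p'$ be the momentum of the other final particle. For $j=\frac12$, the process $hh\to\Phi\Psi$ starts at order $\epsilon^3$, with the exchange of $\Psi$. At right angles the two denominators are equal, and the numerators add up to
\begin{equation}
\bar u_\Phi(p)\left[\gamma\cdot(q+q')+4M\right]v(p')=(M_\Phi+3M)\,\bar u_\Phi(p)v(p'),
\end{equation}
which is non-zero for suitable spins. The species tensor is $\iota$.

For the other spins, the leading term is the contact vertex~(\ref{eq:L3}), again with tensor $\iota$. Quantize spin along $\bm p$ in the centre-of-mass frame. The rank $l$ polarization tensor of zero projection, contracted with $p'_{\mu_1}\cdots p'_{\mu_l}$, is a non-zero multiple of $(|\bm p|\sqrt s/M_\Phi)^l$. The tensors of other projections give zero. This settles integer spin. For $j=l+\frac12$ and $\sigma=\pm\frac12$, the result is further multiplied by $\bar u_\Phi v$ and by the Clebsch--Gordan coefficient $\langle l,0;\frac12,\sigma|l+\frac12,\sigma\rangle=\sqrt{(l+1)/(2l+1)}$. The amplitude is thus non-zero for suitable spins.

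\section{The tensor $\bm{w}$}\label{app:tensor}

That a closed subgroup of a compact Lie group is the stabilizer of a vector is a theorem of Mostow and Palais~\cite{Mostow,Palais}. We prove the version used in sec.~\ref{sec:general}. There $K\subset O(\cF)$ is closed, $-\I\in K$, and $\dim\cF\geq2$.

Let $K_r$ be the subgroup of $O(\cF)$ that fixes every $K$-invariant vector of $\cB^{\otimes r}$. Tensoring with $\I\in\cB$ shows that $K\subset K_{r+1}\subset K_r$.

Suppose that $R\notin K$. The kernel of the action of $O(\cF)$ on $\cB$ is $\{\pm\I\}\subset K$, so $K$ and $RK$ have disjoint compact images in $O(\cB)$. By the Stone--Weierstrass theorem, some polynomial $f$ in the matrix elements on $\cB$ is negative on $K$ and positive on $RK$. Its average
\begin{equation}
\bar f(x)=\int_Kdk\,f(xk)
\end{equation}
satisfies $\bar f(\I)<0<\bar f(R)$. Now $f$ is a sum of functions $\langle y,xy'\rangle$, with $y$ and $y'$ in tensor powers of $\cB$. Averaging replaces each $y'$ by a $K$-invariant vector. So $R$ moves some $K$-invariant vector, and we conclude that $\bigcap_rK_r=K$.

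In a decreasing sequence of compact Lie groups, first the dimension and then the number of components becomes constant. Hence $K=K_{r_0}$ for some $r_0$. Let $w_1,\dots,w_d$ be a basis of the $K$-invariant vectors in $\cB^{\otimes r_0}$.

The number of independent $O(\cF)$-invariant vectors in $\cB^{\otimes2t}$ is
\begin{equation}
\int_{O(\cF)}dx\,(\mathrm{tr}_\cB\,x)^{2t}.
\end{equation}
This grows without bound in $t$, because $\mathrm{tr}_\cB\,x>2$ near the identity. For large $t$ we may therefore choose linearly independent invariants $c_1,\dots,c_d$ and set
\begin{equation}
w=\sum_{i=1}^dw_i\otimes c_i.
\end{equation}
An element of $O(\cF)$ fixes $w$ if and only if it fixes every $w_i$, that is, if and only if it lies in $K$. Replacing $w$ by $w\otimes\I$ raises the rank by one and leaves the stabilizer unchanged. So such a tensor exists for all large $r$.

\end{document}
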